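\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,stmaryrd}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Abb}{\mathbb A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Leb}{\mathscr L}
\newcommand{\Sph}{\mathbf S^{n-1}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
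\newcommand{\one}{\mathbf 1}
\newcommand{\jump}{\llbracket U\rrbracket}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spt}{spt}

\title[Slicing in $\BV^\Acal$ via conical potentials]{Slicing and fine properties in $\BV^\Acal$\\ via conical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 26B30}
\keywords{bounded $\Acal$-variation, conical energy, jump set, Lebesgue point, slicing, structure theorem}

\begin{document}

\begin{abstract}
We give a short proof of Arroyo-Rabasa's slicing representation and one-dimensional structure theorem for functions of bounded $\Acal$-variation, and of the accompanying fine properties, for operators of every order. The induction on the dimension and the polarization identities of the original argument are replaced by one estimate, which follows from Plancherel's theorem and a stopping radius: at $|\Acal v|$-almost every point, a given finite measure has finite Riesz potential in one of finitely many fixed cones. Only finitely many slicing directions are used. This is necessary, since we exhibit an admissible operator with exactly six of them, to which the original argument does not apply.
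\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be open and let $V,W$ be finite-dimensional euclidean spaces, which we identify with their duals. To a homogeneous operator with constant coefficients
\[
\Acal u=\sum_{|\alpha|=k}A_\alpha\partial^\alpha u,\qquad A_\alpha\in\mathrm{Lin}(V;W),
\]
with symbol $\Abb(\zeta)=\sum_{|\alpha|=k}\zeta^\alpha A_\alpha$, one attaches the space
\[
\BV^\Acal(\Omega)=\{\,u\in L^1(\Omega;V):\Acal u\text{ is a finite measure}\,\}.
\]
We are concerned with recovering the absolutely continuous, Cantor and jump parts of $\Acal u$ from the one-dimensional sections of $U:=\nabla^{k-1}u$.

Let us first recall what is known. For the gradient, the theory of \textsc{De Giorgi}, \textsc{Federer} and \textsc{Vol'pert} is built on the coarea formula (see~\cite{AFP}). For the symmetric gradient there is no such formula. \textsc{Bellettini \& Coscia}~\cite{BC} characterized $\BD$ by sections, and \textsc{Ambrosio, Coscia \& Dal Maso}~\cite{ACD} proved the structure theorem by slicing along hyperplanes, inducting on the dimension, and using a parallelogram identity. \textsc{Almi \& Tasso}~\cite{AT} later found another route to the slicing of the jump set, through the rectifiability of integral-geometric measures.

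The general theorem is due to \textsc{Arroyo-Rabasa}~\cite{AR}. It concerns the elliptic operators that satisfy a mixing condition of \textsc{Spector \& Van Schaftingen}~\cite{SVS}. His proof, the only one we know of, follows the plan of~\cite{ACD}. It constructs sub-operators on hyperplanes, polarizes pairs of slicing directions, and treats $k\ge2$ by a reduction to first order. It also draws on trace theory, a quasi-continuity theorem and the Besicovitch--Federer projection theorem.

None of these tools is needed below, and all orders are treated at once. Our proof consists of three observations.
\begin{enumerate}\itemsep3pt
\item Almost every section of a locally integrable function jumps only at approximate discontinuity points of that function (Lemma~\ref{lem:sections}).
\item By a formula of \textsc{Smith}~\cite{Smith}, $U$ is the convolution of $\Acal u$ with a kernel supported in any prescribed cone. The blow-up of $U$ at a point can therefore be computed if $|\Acal u|$ has finite Riesz potential in \emph{some} cone with that vertex (Lemma~\ref{lem:blowup}).
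\item Such a cone exists at $|\Acal v|$-almost every point, for every $v\in\BV^\Acal(\Omega)$ (Theorem~\ref{thm:cone}).
\end{enumerate}
The third is the main point, and the idea is as follows. If $w\cdot\Acal v$ is a derivative in a direction $\xi$, then ellipticity gives
\[
|w\cdot\widehat{\Acal v}(\zeta)|\le C\,\frac{|\xi\cdot\zeta|}{|\zeta|}\,|\widehat{\Acal v}(\zeta)|.
\]
The Riesz kernel, cut down to a cone of aperture $\delta$ about $\xi$, has a non-negative Fourier transform supported where $|\xi\cdot\zeta|\lesssim\delta|\zeta|$. So the conical energy of $w\cdot\Acal v$ is at most $C\delta^2$ times that of $\Acal v$. Both energies may be infinite. Once truncated and normalized, however, they converge to squared $L^2$-norms over the set where the potential diverges. On that set $w\cdot\Acal v$ is thus small compared with $\Acal v$, and this cannot happen for a whole basis of vectors $w$.

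Our argument also closes a gap. The proof in~\cite{AR} relies on the assertions that slicing directions can be polarized and that every direction is a slicing direction (Proposition~4.4 and Remark~2.2 there; see also~\cite[Sec.~3]{DR}). They are true for $\BV$ and $\BD$, but Example~\ref{ex:six} shows that they fail in general. The main theorems of~\cite{AR} are nevertheless correct.

Several ideas are borrowed. Observation~(2) is a conical version of the Riesz potential criterion of \textsc{Diening \& Gmeineder}~\cite{DG}. Conical energies, and their description through projections and the Fourier transform, come from \textsc{Martikainen \& Orponen}~\cite{MO} and \textsc{Chang \& Tolsa}~\cite{CT}; see \textsc{D\k{a}browski}~\cite{Dab} for their relation to rectifiability. Constraining the polar of a measure by a Fourier multiplier is the idea of \textsc{De Philippis \& Rindler}~\cite{DPR}, developed further in~\cite{ADHR,ADHRS}. Our smoothing is of Calder\'on--Zygmund type, and the passage to the limit resembles Wiener's lemma on the atoms of a measure. Observation~(1) is a variant of the classical fact that strict approximate extrema form a null set. We have not found Proposition~\ref{prop:energy} or Theorem~\ref{thm:cone} in the literature.

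\section{Statement of the main results}

We take $n\ge2$, since for $n=1$ everything reduces to $\BV$-functions of one variable. The operator $\Acal$ is \emph{elliptic} if $\Abb(\zeta)$ is injective for all $\zeta\in\R^n\setminus\{0\}$, and \emph{complex-elliptic} if it is injective on $\C\otimes V$ for all $\zeta\in\C^n\setminus\{0\}$. As in~\cite{AR}, we assume throughout that
\[
\text{$\Acal$ is elliptic, and complex-elliptic if $k\ge2$.}
\]

\subsection{Slicing}
For $\xi\in\Sph$ let $\pi_\xi=\xi^\perp$. Integrals over $y\in\pi_\xi$ refer to $\Hn$. Given a set $B$ and a function $f$, we write
\[
B_y^\xi=\{s\in\R:y+s\xi\in B\},\qquad f_{y,\xi}(s)=f(y+s\xi).
\]

\begin{definition}[Spectral triple]
Let $w\in W$, $\xi\in\Sph$, and let $E$ be a $V$-valued symmetric $(k-1)$-tensor. We call $(w,\xi,E)$ a \emph{spectral triple} if
\begin{equation}\label{eq:triple}
w\cdot\Abb(\zeta)a=(\xi\cdot\zeta)\;E\cdot(a\otimes\zeta^{\otimes(k-1)})\qquad\text{for all $\zeta\in\R^n$, $a\in V$.}
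\end{equation}
Equivalently, $w\cdot\Acal u=\partial_\xi U^E$ for every distribution $u$, where $U^E:=E\cdot U$.
\end{definition}

In the language of~\cite{AR}, this says that $\mathrm{rank}_\Acal(w)\le1$ and $(\xi,E)\in\partial\sigma(\Acal)$.

\begin{theorem}[Slicing representation]\label{thm:slice}
The following are equivalent:
\begin{enumerate}
\item $\Acal$ satisfies the mixing condition
\begin{equation}\label{eq:mix}
\bigcap_{\xi\in\Sph}\spn\{\Abb(\zeta)a:\zeta\in\pi_\xi,\ a\in V\}=\{0\};\tag{$\mathfrak m$}
\end{equation}
\item there are spectral triples $(w_i,\xi_i,E_i)$, $1\le i\le M=\dim W$, with $\spn\{w_i\}=W$.
\end{enumerate}
In that case, $u\in L^1(\Omega;V)$ belongs to $\BV^\Acal(\Omega)$ if and only if $u\in W^{k-1,1}_\loc(\Omega;V)$ and, for every $i$,
\[
U^{E_i}_{y,\xi_i}\in\BV_\loc(\Omega_y^{\xi_i})\ \text{ for a.e.\ $y\in\pi_{\xi_i}$},\qquad
\int_{\pi_{\xi_i}}|DU^{E_i}_{y,\xi_i}|(\Omega_y^{\xi_i})\dd y<\infty .
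\]
Both subscripts $\loc$ may be dropped if $k=1$, or if $\Omega$ satisfies the uniform interior cone condition, as bounded Lipschitz domains do.
\end{theorem}

Let $S_U$ and $J_U$ be the approximate discontinuity set and the jump set of $U$ (see Section~\ref{sec:jump}). Let $\Acal u=\Acal^au+\Acal^su$ be the Lebesgue decomposition, and put
\[
\Acal^cu=\Acal^su\mres(\Omega\setminus S_U),\qquad\Acal^ju=\Acal^su\mres J_U .
\]

\begin{theorem}[Sectional structure theorem]\label{thm:oned}
Assume~\eqref{eq:mix}. If $(w,\xi,E)$ is a spectral triple and $u\in\BV^\Acal(\Omega)$, then for $\sigma\in\{a,c,j\}$, as measures on $\Omega$,
\[
w\cdot\Acal^\sigma u=\int_{\pi_\xi}D^\sigma U^E_{y,\xi}\dd y,\qquad
|w\cdot\Acal^\sigma u|=\int_{\pi_\xi}|D^\sigma U^E_{y,\xi}|\dd y .
\]
\end{theorem}

\subsection{Structural and fine properties}
We set
\[
\Theta_u=\Big\{x\in\Omega:\limsup_{r\to0}r^{1-n}|\Acal u|(B_r(x))>0\Big\}.
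\]

\begin{theorem}[Fine properties]\label{thm:fine}
Assume~\eqref{eq:mix} and let $u\in\BV^\Acal(\Omega)$. Then $\Acal u=\Acal^au+\Acal^cu+\Acal^ju$, and:
\begin{enumerate}\itemsep2pt
\item[(i)] $J_U$ is countably $\Hn$-rectifiable, $J_U\subset\Theta_u$, and $\Hn(\Theta_u\setminus J_U)=0$;
\item[(ii)] $\Acal^ju=\Abb(\nu)\jump\,\Hn\mres J_U$, where $\nu$ is the jump normal and $\jump\in V$ is defined by $U^+-U^-=\jump\otimes\nu^{\otimes(k-1)}$;
\item[(iii)] $|\Acal^cu|$ vanishes on Borel sets of $\sigma$-finite $\Hn$-measure;
\item[(iv)] $S_U\setminus J_U$ is purely $\Hn$-unrectifiable;
\item[(v)] $|\Acal v|(S_U\setminus J_U)=0$ for every $v\in\BV^\Acal(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:slice} is~\cite[Thms.~1 and~5]{AR}. The condition $U\in W^{1,1}$ printed in the second of these must be read as $U\in L^1$, since $U$ may jump. Theorem~\ref{thm:oned} is~\cite[Thm.~2]{AR} together with its higher-order version, and Theorem~\ref{thm:fine} corresponds to~\cite[Thms.~3 and~6]{AR}. Two complements stated there are neither used nor reproved here. They are the formula for the density of $\Acal^au$, which~\cite{AR} quotes from~\cite{ABC,Raita}, and absolute continuity with respect to the integral-geometric measure, for which see~\cite{ADHR}.
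\end{remark}

\subsection{Conical potentials}
For $\xi\in\Sph$, $0<\delta<1$ and a finite positive measure $\kappa$ on $\R^n$, define an open double cone and its potential by
\[
X=X(\xi,\delta)=\{z:\operatorname{dist}(z,\R\xi)<\delta|z|\},\qquad
I_X\kappa(x)=\int_{x+X}\frac{\mathrm d\kappa(z)}{|z-x|^{n-1}} .
\]

\begin{theorem}\label{thm:cone}
Assume~\eqref{eq:mix}. There are finitely many cones $X_i$, depending only on $\Acal$, such that for every $v\in\BV^\Acal(\Omega)$ and every finite positive measure $\kappa$,
\[
\min_i I_{X_i}\kappa(x)<\infty\qquad\text{for $|\Acal v|$-almost every $x\in\Omega$.}
\]
\end{theorem}

\section{Preliminaries}

This section collects the classical results on which the proofs depend.

\subsection{One-dimensional sections}
Let $f\in L^1_\loc(\Omega)$. On each open set, the variation of $\partial_\xi f$ equals the integral over $\pi_\xi$ of the variations of the sections~\cite[Thm.~3.103]{AFP}. Hence $\partial_\xi f$ is a finite measure if and only if almost every $f_{y,\xi}$ is in $\BV_\loc$ and $\int|Df_{y,\xi}|(\Omega_y^\xi)\dd y<\infty$. In that case, for Borel sets $B\subset\Omega$,
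\begin{equation}\label{eq:disint}
\partial_\xi f(B)=\int_{\pi_\xi}Df_{y,\xi}(B_y^\xi)\dd y,\qquad
|\partial_\xi f|(B)=\int_{\pi_\xi}|Df_{y,\xi}|(B_y^\xi)\dd y .
\end{equation}
The first identity is Fubini's theorem, and the second holds because it holds on open sets. A disintegration of this kind determines the measures on almost every line.

\subsection{Densities and rectifiability}
Let $\tau$ be a finite positive measure and let $B$ be a Borel set.
\begin{itemize}\itemsep2pt
\item[(D)] If $\limsup_{r\to0}r^{1-n}\tau(B_r(x))\ge s$ on $B$, then $s\,\Hn\mres B\le C\tau$. If this upper density is at most $s$ on $B$, then $\tau(B)\le Cs\,\Hn(B)$ \cite[Thm.~2.56]{AFP}.
\item[(L)] If $B$ has $\sigma$-finite $\Hn$-measure and $\xi\in\Sph$, then $B_y^\xi$ is countable for almost every $y$ \cite[Thm.~7.7]{Mat}.
\item[(R)] If $B$ is purely $\Hn$-unrectifiable, $\Hn(B)<\infty$, and $X=X(\xi,\delta)$, then
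\[
\limsup_{r\to0}r^{1-n}\Hn\big(B\cap(x+X)\cap B_r(x)\big)>0
\]
for $\Hn$-almost every $x\in B$ \cite[Cor.~15.16]{Mat}.
\end{itemize}
By (D), the maximal density
\[
\theta_\tau(x):=\sup_{r>0}r^{1-n}\tau(B_r(x))
\]
is finite $\Hn$-almost everywhere. Summing over dyadic annuli gives, for $s>0$,
\begin{equation}\label{eq:tail}
\int\frac{s\dd\tau(y)}{(s+|x-y|)^n}\le C\sup_{r>s}r^{1-n}\tau(B_r(x)).
\end{equation}

\subsection{Approximate limits and jumps}\label{sec:jump}
Suppose that, for some $\nu\in\Sph$ and some constants $U^\pm$,
\begin{equation}\label{eq:twoside}
U(x+r\,\cdot)\longrightarrow U^+\one_{\{y\cdot\nu>0\}}+U^-\one_{\{y\cdot\nu<0\}}\quad\text{in $L^1(B_1)$ as $r\to0$.}
\end{equation}
We call $x$ a \emph{Lebesgue point} if $U^+=U^-$, and a \emph{jump point} otherwise. The set of jump points is $J_U$, and the complement of the set of Lebesgue points is $S_U$. These sets and the corresponding limits are Borel, and $\Leb^n(S_U)=0$ \cite[Sec.~3.6]{AFP}.

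Put $\mu=\Acal u$ and $\mu_{x,r}(B)=r^{1-n}\mu(x+rB)$. Under~\eqref{eq:twoside}, the gradients of $U(x+r\,\cdot)$ converge as distributions to $(U^+-U^-)\otimes\nu\,\Hn\mres\pi_\nu$. They are symmetric in their $k$ derivative indices, so $U^+-U^-=\jump\otimes\nu^{\otimes(k-1)}$ for some $\jump\in V$. As $\Acal u$ is a linear function of $DU$, we obtain
\begin{equation}\label{eq:jumpblow}
\mu_{x,r}\longrightarrow\Abb(\nu)\jump\,\Hn\mres\pi_\nu\quad\text{in $\mathcal D'(B_1)$.}
\end{equation}
In particular, ellipticity implies $J_U\subset\Theta_u$.

\subsection{Homogeneous kernels}
By a \emph{kernel} we mean a function $K$ that is smooth on $\R^n\setminus\{0\}$ and positively homogeneous of degree $1-n$. We set $K(0)=0$. Every kernel satisfies $|K(z)|\le C|z|^{1-n}$ and $|\nabla K(z)|\le C|z|^{-n}$. The Fourier transform maps kernels bijectively onto the functions that are smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $-1$ \cite[Thms.~7.1.16 and~7.1.18]{Hor}.

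We recall Smith's formula with its short proof.

\begin{lemma}[\cite{Smith}]\label{lem:smith}
Let $\Acal$ be complex-elliptic and let $Y$ be a non-empty open cone. There is a function $H$, smooth off the origin, homogeneous of degree $k-n$ and supported in $Y\cup\{0\}$, such that $u=H*\Acal u$ for every compactly supported distribution $u$. Moreover, $\BV^\Acal(\Omega)\subset W^{k-1,1}_\loc(\Omega;V)$, and $\loc$ may be dropped under the uniform interior cone condition.
\end{lemma}

\begin{proof}
The maximal minors of $\Abb(\zeta)$ have no common zero in $\C^n\setminus\{0\}$. By the Nullstellensatz and Cramer's rule, there are $\ell\ge k$ and homogeneous matrix polynomials $B_\alpha$ of degree $\ell-k$ with $\zeta^\alpha\,\mathrm{id}_V=B_\alpha(\zeta)\Abb(\zeta)$ for $|\alpha|=\ell$. Passing to real parts, we take them real. Choose $\psi\in C_c^\infty(Y\cap\Sph)$ with integral $1$, and average Taylor's formula
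\[
u(x)=\frac1{(\ell-1)!}\int_0^\infty r^{\ell-1}(\omega\cdot\nabla)^\ell u(x-r\omega)\dd r,\qquad u\in C_c^\infty,
\]
against $\psi(\omega)$. This gives $u=\sum_{|\alpha|=\ell}H_\alpha*\partial^\alpha u$ with $H_\alpha(z)=\frac{\ell}{\alpha!}z^\alpha|z|^{-n}\psi(z/|z|)$. So $H=\sum_\alpha B_\alpha(\partial)H_\alpha$ has the required properties.

If $\chi\in C_c^\infty$ equals $1$ near $0$, then $u=(\chi H)*\Acal u+R*u$, where $R=\sum_{|\alpha|=k}\partial^\alpha[(1-\chi)H]A_\alpha$ is smooth and supported in $Z=\spt H\cap\spt\chi$. For $u\in\BV^\Acal(\Omega)$, this identity holds on the open set $\{x:x-Z\subset\Omega\}$. Since $\chi H\in W^{k-1,1}(\R^n)$, the function $u$ is of class $W^{k-1,1}$ on that set. Such sets cover $\Omega$, and under the cone condition finitely many of them do.
\end{proof}

In particular, $\chi u\in\BV^\Acal(\R^n)$ whenever $u\in\BV^\Acal(\Omega)$ and $\chi\in C_c^\infty(\Omega)$.

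\section{Slicing theory}

\subsection{The rank-one property}
The algebra in this subsection is that of~\cite{SVS,AR}.

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Let $Z_\xi$ be the span appearing in~\eqref{eq:mix}. A vector $w$ is orthogonal to $Z_\xi$ exactly when the polynomial $\zeta\mapsto\Abb(\zeta)^Tw$ vanishes on $\pi_\xi$, that is, when it is divisible by $\xi\cdot\zeta$. This is~\eqref{eq:triple} for some $E$. Since $(\bigcap_\xi Z_\xi)^\perp=\sum_\xi Z_\xi^\perp$, conditions (1) and (2) are equivalent.

Assume (2). Then $\Acal u$ is a finite measure if and only if each $w_i\cdot\Acal u=\partial_{\xi_i}U^{E_i}$ is one. The remaining assertions follow from the criterion preceding~\eqref{eq:disint} and, when $k\ge2$, from Lemma~\ref{lem:smith}.
\end{proof}

\begin{corollary}\label{cor:basic}
Under~\eqref{eq:mix}, the operator $\Acal$ is complex-elliptic, and $|\Acal v|\ll\Hn$ for every $v\in\BV^\Acal(\Omega)$.
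\end{corollary}

\begin{proof}
For the first claim we may take $k=1$. Suppose that $\Abb(\zeta)a=0$ with $\zeta,a$ complex and non-zero, so that $(\xi_i\cdot\zeta)(E_i\cdot a)=0$ for all $i$. Each product still vanishes when $\zeta$ and $a$ are each replaced by a non-zero real or imaginary part. This contradicts ellipticity. For the second claim, an $\Hn$-null set has null projections, so by~\eqref{eq:disint} it is null for every $|w_i\cdot\Acal v|$.
\end{proof}

\subsection{Jumps of the sections}
The next lemma involves no differential constraint.

\begin{lemma}\label{lem:sections}
Let $f\in L^1_\loc(\Omega)$ and $\xi\in\Sph$. For almost every $y\in\pi_\xi$ the following holds: if $f_{y,\xi}$ has distinct one-sided essential limits at $s$, then $y+s\xi\in S_f$.
\end{lemma}

\begin{proof}
Use coordinates $(y,s)$, take $f$ Borel, and extend it by zero. Replacing $f$ by $-f$, it suffices to consider upward jumps. Fix rationals $p<q$ and $\alpha<\beta$, and put
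\[
g(y)=p+\Leb^1\{s\in(p,q):f(y,s)\le\alpha\}.
\]
Let $Y$ be the Borel set of those $y$ for which $p<g(y)<q$,
\[
f(y,\cdot)\le\alpha\ \text{ a.e.\ on }(p,g(y)),\qquad f(y,\cdot)\ge\beta\ \text{ a.e.\ on }(g(y),q).
\]
Every upward jump has the form $(y,g(y))$ with $y\in Y$, for one of the countably many choices of the rationals. If this point is a Lebesgue point of $f$, with value $c(y)$, then $c(y)<\beta$ or $c(y)>\alpha$. The two cases are symmetric. It is therefore enough to show that every bounded Borel set $Z\subset Y$ on which the first case occurs is null.

For $y\in Z$ let $Z_r(y)=\{y'\in Z:|y'-y|<r,\ g(y')\le g(y)\}$. When $r$ is small, $f\ge\beta$ almost everywhere on $Z_r(y)\times(g(y),g(y)+r)$. Hence
\[
(\beta-c(y))\,r\,\Hn(Z_r(y))\le\int_{B_{2r}(y,g(y))}|f-c(y)|=o(r^n).
\]
On the other hand, any two points of $Z$ satisfy $g(y')\le g(y)$ in at least one of the two orders, so
\[
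\int_Z\Hn(Z\cap B_r(y))\dd y\le2\int_Z\Hn(Z_r(y))\dd y .
\]
Divide by the volume of an $(n-1)$-ball of radius $r$ and let $r\to0$. By the density theorem and dominated convergence, the left side tends to $\Hn(Z)$ and the right side to $0$.
\end{proof}

\section{Finiteness of conical potentials}

\subsection{Comparison of energies}
The following inequality is the core of the paper.

\begin{proposition}\label{prop:energy}
Let $\Phi\ge0$ be an even kernel with $\widehat\Phi\ge0$. Let $m:\R^n\setminus\{0\}\to W$ be smooth, even and homogeneous of degree $0$, with $|m|\le\eps$ on $\spt\widehat\Phi$. Let $\tau$ be a finite positive measure with compact support, and let $p:\R^n\to\R$ and $P:\R^n\to W$ be bounded Borel functions such that
\[
\widehat{p\tau}=m\cdot\widehat{P\tau}\quad\text{on }\R^n\setminus\{0\}.
\]
Then the set $F=\{\Phi*\tau=\infty\}$ satisfies
\[
\int_{F\cap\{\theta_\tau<\infty\}}p^2\dd\tau\le\eps^2\int_F|P|^2\dd\tau .
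\]
\end{proposition}

\begin{proof}
Let $L\ge1$ be a parameter that will tend to infinity, and let $G=\sqrt L$. No constant below depends on $L$. Write
\[
T(x,s)=\int_{|x-y|>s}\Phi(x-y)\dd\tau(y),
\]
which increases to $\Phi*\tau(x)$ as $s\downarrow0$.

\smallskip
\emph{Step 1. The stopping radius.}
Call a ball $B_s(y)$ \emph{heavy} if $\tau(B_s(y))>Gs^{n-1}$ or $T(y,s)>L$. The radii of heavy balls are bounded. Choose $\eta>0$ so small that $F_L=\{x\in F:T(x,2\eta)>L\}$ satisfies $\tau(F\setminus F_L)<1/L$, and set
\[
t(x)=\max\Big\{\eta,\ \sup\{s-|x-y|:B_s(y)\text{ is heavy}\}\Big\},\qquad T_L(x)=T(x,t(x)).
\]
The function $t$ is bounded and $1$-Lipschitz. No ball $B_r(x)$ with $r>t(x)$ is heavy, so for every $x$,
\begin{equation}\label{eq:stop}
\tau(B_r(x))\le Gr^{n-1}\ \text{ for all $r>t(x)$},\qquad T_L(x)\le L .
\end{equation}

For a lower bound, let $x\in F_L$ satisfy $2^{n-1}\theta_\tau(x)\le G$. Then $t(x)\ge2\eta$, so some heavy ball $B_s(y)$ has $s-|x-y|>t(x)/2$. In particular $|x-y|<s$ and $t(x)<2s$. Since $\tau(B_s(y))\le\tau(B_{2s}(x))\le Gs^{n-1}$, this ball must satisfy $T(y,s)>L$. In the integral defining $T(y,s)$, the points $z$ with $|z-x|\le2s$ contribute at most $C\theta_\tau(x)$. For the other points, $\Phi(y-z)\le\Phi(x-z)+Cs|x-z|^{-n}$. By~\eqref{eq:tail},
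\[
L<T(y,s)\le T(x,2s)+C\theta_\tau(x)\le T_L(x)+C\theta_\tau(x).
\]
Since also $T_L\le\Phi*\tau$, we conclude that as $L\to\infty$,
\begin{equation}\label{eq:limit}
\frac{T_L}L\to1\ \text{ in $\tau$-measure on }F\cap\{\theta_\tau<\infty\},\qquad
\frac{T_L}L\to0\ \text{ pointwise off }F .
\end{equation}

\smallskip
\emph{Step 2. Smoothing at the stopping radius.}
Let $\rho$ be a radial mollifier supported in $B_{1/4}$, and let $\rho_s=s^{-n}\rho(\cdot/s)$. For a measure $\alpha$ with bounded density with respect to $\tau$, define the smooth, compactly supported function
\[
\widetilde\alpha(z)=\int\rho_{t(x)}(z-x)\dd\alpha(x).
\]
We claim that for two such measures $\alpha,\beta$ and any kernel $K$,
\begin{equation}\label{eq:smooth}
\langle\widetilde\alpha,K*\widetilde\beta\rangle
=\langle\widetilde\alpha,K*\beta\rangle+O(G)
=\iint_{|x-y|>t(x)}K(x-y)\dd\alpha(x)\dd\beta(y)+O(G).
\end{equation}
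Indeed, the three main terms are the integrals against $\mathrm d\alpha(x)\dd\beta(y)$ of
\[
K*\rho_s*\rho_{s'}(z),\qquad K*\rho_s(z),\qquad K(z)\one_{\{|z|>s\}},
\]
where $s=t(x)$, $s'=t(y)$ and $z=x-y$. Scaling to $s=1$, one sees that
\[
\big|K*\rho_s(z)-K(z)\one_{\{|z|>s\}}\big|\le\frac{Cs}{(s+|z|)^n},\qquad
|\nabla(K*\rho_s)(z)|\le\frac C{(s+|z|)^n}.
\]
As $t$ is $1$-Lipschitz, we have $s'\le s+|z|$. The gradient bound then gives
\[
|K*\rho_s*\rho_{s'}(z)-K*\rho_s(z)|\le\frac{Cs'}{(s+|z|)^n}\le\frac{Cs'}{(s'+|z|)^n}.
\]
Integrate the error $s(s+|z|)^{-n}$ first in $y$, and the error $s'(s'+|z|)^{-n}$ first in $x$. By~\eqref{eq:tail} and~\eqref{eq:stop}, both are $O(G)$. This proves~\eqref{eq:smooth}.

\smallskip
\emph{Step 3. Plancherel's theorem.}
For a scalar or vector test function $g$, let $\Ecal(g)=\langle g,\Phi*g\rangle=\int\widehat\Phi\,|\widehat g|^2$. Put $\lambda=p\tau$ and $\mu=P\tau$, and let $K$ be the $W$-valued kernel with $\widehat K=m\widehat\Phi$. By hypothesis $\Phi*\lambda=K*\mu$, where the product on the right is the scalar product of $W$. We apply~\eqref{eq:smooth} to $\Phi$ and to $K$, and then the Cauchy--Schwarz inequality in Fourier space:
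\[
\Ecal(\widetilde\lambda)=\langle\widetilde\lambda,\Phi*\lambda\rangle+O(G)
=\langle\widetilde\lambda,K*\widetilde\mu\rangle+O(G)
\le\eps\,\Ecal(\widetilde\lambda)^{1/2}\Ecal(\widetilde\mu)^{1/2}+O(G).
\]
By Young's inequality,
\begin{equation}\label{eq:compare}
\Ecal(\widetilde\lambda)\le\eps^2\Ecal(\widetilde\mu)+O(G).
\end{equation}

\smallskip
\emph{Step 4. Concentration on the diagonal.}
Consider the positive measure
\[
\mathrm d\gamma_L=L^{-1}\one_{\{|x-y|>t(x)\}}\Phi(x-y)\dd\tau(x)\dd\tau(y).
\]
Its first marginal is $(T_L/L)\tau\le\tau$. If $|x-y|>t(x)$, then $|x-y|>t(y)/2$. Also $T(y,t(y)/2)\le L+CG$ by~\eqref{eq:stop}. So the second marginal is at most $C\tau$. Finally, $\gamma_L\{|x-y|>r\}\le Cr^{1-n}/L$ for every $r>0$. It follows that
\[
\int|\psi(x)-\psi(y)|\dd\gamma_L\longrightarrow0
\]
for uniformly continuous bounded $\psi$. By the bounds on the marginals, the same holds for all $\psi\in L^1(\tau)$. For bounded Borel $\psi$, identity~\eqref{eq:smooth} now yields
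\[
\frac1L\,\Ecal(\widetilde{\psi\tau})=\int\psi(x)\cdot\psi(y)\dd\gamma_L+O(G/L)=\int|\psi|^2\,\frac{T_L}L\dd\tau+o(1).
\]
Use this with $\psi=p$ and $\psi=P$ in~\eqref{eq:compare}, and let $L\to\infty$. The assertion follows from~\eqref{eq:limit}.
\end{proof}

\subsection{Application to $\Acal$-gradients}

\begin{corollary}\label{cor:polar}
Let $\Acal$ be complex-elliptic. Let $w\in W$, $\xi\in\Sph$, $0<\delta<1/2$ and $\eps>0$ satisfy
\begin{equation}\label{eq:angle}
|w\cdot\Abb(\zeta)a|\le\eps|\Abb(\zeta)a|\qquad\text{whenever $a\in V$ and $|\xi\cdot\zeta|\le2\delta|\zeta|$.}
\end{equation}
Let $v\in\BV^\Acal(\Omega)$ with $|\Acal v|\ll\Hn$, and let $\kappa$ be a finite positive measure. Then
\[
\Big|w\cdot\frac{\mathrm d\Acal v}{\mathrm d|\Acal v|}\Big|\le\eps\qquad\text{$|\Acal v|$-almost everywhere on }\{I_{X(\xi,\delta)}\kappa=\infty\}.
\]
\end{corollary}

\begin{proof}
Choose a smooth even function $\varphi$ on $\Sph$ with $\one_{X(\xi,\delta)}\le\varphi\le\one_{X(\xi,2\delta)}$, and put $\Phi(z)=\varphi(z/|z|)|z|^{1-n}$. In polar coordinates,
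\[
\Phi=\frac12\int_{\Sph}\varphi(\omega)\,\mathcal H^1\mres\R\omega\dd\omega,\qquad\text{so}\qquad
\widehat\Phi=\frac12\int_{\Sph}\varphi(\omega)\,\Hn\mres\pi_\omega\dd\omega .
\]
Thus $\widehat\Phi$ is non-negative and supported in $\{|\xi\cdot\zeta|\le2\delta|\zeta|\}$. Let $m(\zeta)$ be the orthogonal projection of $w$ onto $\im\Abb(\zeta)$. By ellipticity, $m$ is smooth, even and $0$-homogeneous. By~\eqref{eq:angle}, $|m|\le\eps$ on $\spt\widehat\Phi$.

Fix an open set $\Omega'\Subset\Omega$ and put
\[
\tau=\Big(|\Acal v|+\kappa+\sum_{j<k}|\nabla^jv|\,\Leb^n\Big)\mres\Omega',\qquad \Acal v\mres\Omega'=Q\tau,\qquad F=\{\Phi*\tau=\infty\}.
\]
The set $F$ contains $\Omega'\cap\{I_{X(\xi,\delta)}\kappa=\infty\}$, and it is $\Leb^n$-null because $\Phi*\tau\in L^1_\loc$. Since $|\Acal v|\ll\Hn$, we have $Q=0$ at $\tau$-almost every point of $\{\theta_\tau=\infty\}$.

Let $\chi\in C_c^\infty(\Omega')$. By Leibniz' rule, $\Acal(\chi v)=P\tau$ with $P$ bounded. The lower-order terms are absolutely continuous, so $P=\chi Q$ at $\tau$-almost every point of $F$. Moreover, $\widehat{P\tau}(\zeta)$ lies in $\C\otimes\im\Abb(\zeta)$, whence $w\cdot\widehat{P\tau}=m\cdot\widehat{P\tau}$. Proposition~\ref{prop:energy} with $p=w\cdot P$ gives
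\[
\int_F\chi^2\,(w\cdot Q)^2\dd\tau\le\eps^2\int_F\chi^2\,|Q|^2\dd\tau .
\]
As $\chi$ is arbitrary, $|w\cdot Q|\le\eps|Q|$ at $\tau$-almost every point of $F$. It remains to exhaust $\Omega$ by sets $\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Take the triples $(w_i,\xi_i,E_i)$ of Theorem~\ref{thm:slice}, and choose
\[
0<\eps<\min_{|P|=1}\max_i|w_i\cdot P|.
\]
By~\eqref{eq:triple} and ellipticity, $|w_i\cdot\Abb(\zeta)a|\le C|\zeta|^{-1}|\xi_i\cdot\zeta|\,|\Abb(\zeta)a|$. So~\eqref{eq:angle} holds for every pair $(w_i,\xi_i)$ once $\delta$ is small. Put $X_i=X(\xi_i,\delta)$. By Corollaries~\ref{cor:basic} and~\ref{cor:polar}, at $|\Acal v|$-almost every point where all the potentials $I_{X_i}\kappa$ are infinite, the polar $P$ of $\Acal v$ satisfies $\max_i|w_i\cdot P|\le\eps$. No unit vector does so.
\end{proof}

\section{Lebesgue points and jump points}

In this section we assume~\eqref{eq:mix}, fix $u\in\BV^\Acal(\Omega)$, and write $\mu=\Acal u$.

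\begin{lemma}\label{lem:blowup}
Let $x\in\Omega$ satisfy $\theta_{|\mu|}(x)<\infty$, and $I_X|\mu|(x)<\infty$ for some cone $X$. Suppose that $\mu_{x,r}$ converges locally weakly$^*$ to $\mu_0=P\,\Hn\mres\pi_\nu$ as $r\to0$, where $P\in W$ and $\nu\in\Sph$. Then~\eqref{eq:twoside} holds and $P=\Abb(\nu)\jump$. Thus $x\notin S_U$ if $P=0$, and $x\in J_U$ otherwise.
\end{lemma}

\begin{proof}
Multiplying $u$ by a cut-off that equals $1$ near $x$, we may assume that $u$ has compact support in $\Omega=\R^n$. We also take $x=0$ and write $\mu_r=\mu_{0,r}$. Lemma~\ref{lem:smith} with $Y=X\setminus\pi_\nu$ gives $U=K*\mu$, where $K=\nabla^{k-1}H$ is a kernel supported in $Y\cup\{0\}$. The integral $c=\int K(-z)\dd\mu(z)$ converges absolutely, because $I_X|\mu|(0)<\infty$.

Let $R\ge2$, and let $\chi$ be continuous with $\one_{B_R}\le\chi\le\one_{B_{2R}}$. By homogeneity, for almost every $y\in B_1$,
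\[
U(ry)-c=K*(\chi\mu_r)(y)-\int\chi(z)K(-z)\dd\mu_r(z)+\int(1-\chi(z))\big[K(y-z)-K(-z)\big]\dd\mu_r(z).
\]
By~\eqref{eq:tail}, the last term is at most $C\theta_{|\mu|}(0)/R$ in norm. The middle term is bounded by $C\int_{X\cap B_{2Rr}}|z|^{1-n}\dd|\mu|$, which tends to $0$ with $r$. The first term converges in $L^1(B_1)$ to $K*(\chi\mu_0)$, as one sees by approximating $K$ in $L^1_\loc$ by continuous functions. The support of $K$ makes a positive angle with $\pi_\nu$, so $K*(\chi\mu_0)=K*\mu_0$ on $B_1$ when $R$ is large.

Letting $r\to0$ and then $R\to\infty$, we find that $U(r\,\cdot)\to c+K*\mu_0$ in $L^1(B_1)$. The function $K*\mu_0$ is invariant under dilations and under translations along $\pi_\nu$, so it is constant on each side of $\pi_\nu$. This is~\eqref{eq:twoside}, and~\eqref{eq:jumpblow} identifies $P$.
\end{proof}

The lemma first recovers the behaviour on rectifiable sets, which is known from the trace theory of~\cite{BDG,AS}.

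\begin{corollary}\label{cor:rect}
If $\Gamma\subset\Omega$ is a countably $\Hn$-rectifiable Borel set, then
\[
\Hn\big(\Gamma\cap(S_U\setminus J_U)\big)=0,\qquad\mu\mres\Gamma=\Abb(\nu)\jump\,\Hn\mres(\Gamma\cap J_U).
\]
\end{corollary}

\begin{proof}
Since $|\mu|\ll\Hn$, we may assume that $\Gamma$ is a bounded subset of a graph over some $\pi_\xi$ with Lipschitz constant $1/10$, and that $\mu\mres\Gamma=P\,\Hn\mres\Gamma$. By (D), the measure $|\mu|\mres(\Omega\setminus\Gamma)$ has density zero at almost every point of $\Gamma$. Hence, at almost every $x\in\Gamma$, we have $\theta_{|\mu|}(x)<\infty$ and $\mu_{x,r}\to P(x)\,\Hn\mres\pi_{\nu(x)}$, where $\pi_{\nu(x)}$ is the tangent plane.

Let $X=X(\xi,1/2)$ and $z\in\R^n$. For every $x\in\Gamma\cap(z+X)$, the distance $|x-z|$ is comparable to the distance from $z$ to the graph measured along $\xi$. Therefore $I_X(\Hn\mres\Gamma)\le C$ everywhere. By Tonelli's theorem, $I_X|\mu|$ is integrable over $\Gamma$. So Lemma~\ref{lem:blowup} applies at almost every point of $\Gamma$.
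\end{proof}

Theorem~\ref{thm:cone} deals with all the remaining points.

\begin{corollary}\label{cor:main}
The set $\Theta_u$ is countably $\Hn$-rectifiable, $\Hn(\Theta_u\setminus J_U)=0$, and
\[
|\Acal v|(S_U\setminus J_U)=0\qquad\text{for every }v\in\BV^\Acal(\Omega).
\]
\end{corollary}

\begin{proof}
By (D), $\Theta_u$ is a countable union of Borel sets $\Theta_j$ with $\Hn\mres\Theta_j\le C_j|\mu|$. Let $B\subset\Theta_j$ be a purely unrectifiable Borel set. By Theorem~\ref{thm:cone} with $v=u$ and $\kappa=|\mu|$, for $\Hn$-almost every $x\in B$ there is an $i$ such that
\[
r^{1-n}\Hn\big(B\cap(x+X_i)\cap B_r(x)\big)\le C_j\int_{(x+X_i)\cap B_r(x)}\frac{\mathrm d|\mu|(z)}{|z-x|^{n-1}}\longrightarrow0 .
\]
So $\Hn(B)=0$ by (R), and $\Theta_u$ is countably $\Hn$-rectifiable. Corollary~\ref{cor:rect} gives $|\mu|(\Theta_u\setminus J_U)=0$, and therefore $\Hn(\Theta_u\setminus J_U)=0$.

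If $x\notin\Theta_u$, then $\theta_{|\mu|}(x)<\infty$ and $\mu_{x,r}\to0$. By Lemma~\ref{lem:blowup}, such a point is a Lebesgue point as soon as one of its conical potentials is finite. Hence
\[
S_U\setminus J_U\ \subset\ (\Theta_u\setminus J_U)\ \cup\ \bigcap_i\{I_{X_i}|\mu|=\infty\}.
\]
The first set on the right is $|\Acal v|$-null by Corollary~\ref{cor:basic}, and the second by Theorem~\ref{thm:cone}.
\end{proof}

\section{Proofs of the structure theorem and of the fine properties}

\begin{proof}[Proof of Theorem~\ref{thm:oned}]
Write $f=U^E$, so that $w\cdot\Acal u=\partial_\xi f$, and omit $\xi$ from the notation for sections. Let $N\subset\Omega$ be an $\Leb^n$-null Borel set that contains $S_U$ and carries $\Acal^su$. Then $\Acal^\sigma u=\Acal u\mres B^\sigma$, where
\[
B^a=\Omega\setminus N,\qquad B^c=N\setminus S_U,\qquad B^j=J_U .
\]
In view of~\eqref{eq:disint}, both identities of the theorem follow once we show that, for almost every $y$,
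\[
D^\sigma f_y=Df_y\mres(B^\sigma)_y,\qquad\sigma\in\{a,c,j\}.
\]

\emph{The absolutely continuous part.} We have $\partial_\xi f\mres B^a=g\Leb^n$ for some integrable $g$. Uniqueness of the disintegration gives $Df_y\mres(B^a)_y=g_y\Leb^1$ for almost every $y$, and $\Leb^1(N_y)=0$ by Fubini's theorem. So $D^af_y=Df_y\mres(B^a)_y$ and $D^sf_y=Df_y\mres N_y$.

\emph{The jump part.} For almost every $y$, the following three statements hold:
\begin{itemize}
\item the atoms of $Df_y$ lie in $(S_U)_y$, by Lemma~\ref{lem:sections} and the inclusion $S_f\subset S_U$;
\item $|Df_y|((S_U\setminus J_U)_y)=0$, by Corollary~\ref{cor:main} with $v=u$ and~\eqref{eq:disint};
\item $(J_U)_y$ is countable, by (L), since $J_U\subset\Theta_u$ has $\sigma$-finite $\Hn$-measure.
\end{itemize}
The first two place all the atoms in $(J_U)_y$. By the third, $Df_y\mres(J_U)_y$ is purely atomic. Hence $D^jf_y=Df_y\mres(J_U)_y$.

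\emph{The Cantor part.} Subtracting, we get $D^cf_y=Df_y\mres(N\setminus J_U)_y$. By the second statement above, this equals $Df_y\mres(B^c)_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Corollary~\ref{cor:main} gives (v), and with it the decomposition of $\Acal u$. Together with the inclusion $J_U\subset\Theta_u$ it also gives (i). Properties (ii) and (iv) follow from Corollary~\ref{cor:rect}. Finally, $|\Acal u|(\Theta_u\setminus J_U)=0$, so $\Acal^cu$ is carried by $\Omega\setminus\Theta_u$. There the density of $|\Acal u|$ is zero, and (D) yields (iii).
\end{proof}

\section{An application to complex-elliptic operators}

The mixing condition entered the proofs of Theorems~\ref{thm:oned} and~\ref{thm:fine} only through Corollary~\ref{cor:basic} and Theorem~\ref{thm:cone}. In the recent preprint~\cite{AR26}, \textsc{Arroyo-Rabasa} shows that every complex-elliptic operator has the following two properties:
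\begin{itemize}
\item[(a)] for each $w\ne0$ there is $\xi\in\Sph$ such that $w\notin\im\Abb(\zeta)$ for all $\zeta\in\pi_\xi$;
\item[(b)] $|\Acal v|\ll\Hn$ for all $v\in\BV^\Acal(\Omega)$.
\end{itemize}
These facts were not used above. With them, our argument goes further.

\begin{corollary}
Theorems~\ref{thm:oned}, \ref{thm:fine} and~\ref{thm:cone} hold for every complex-elliptic operator, without the mixing condition.
\end{corollary}

\begin{proof}
In view of (b), only Theorem~\ref{thm:cone} needs an argument. Let $|w|=1$ and take $\xi$ from (a). The projection of $w$ onto $\im\Abb(\zeta)$ depends continuously on $\zeta\in\Sph$ and has norm less than $1$ on $\pi_\xi$. So~\eqref{eq:angle} holds with some $\delta_w>0$ and $\eps_w<1$. Finitely many of the open sets $\{P:|w\cdot P|>\eps_w\}$ cover the unit sphere of $W$. Apply Corollary~\ref{cor:polar} to the corresponding cones.
\end{proof}

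In particular, $|\Acal u|(S_U\setminus J_U)=0$ for all complex-elliptic operators, a point that is recorded as open in~\cite{DZ}. We make no claim about the stronger statement $\Hn(S_U\setminus J_U)=0$.

\section{A counterexample to polarization}

The following operator is suggested by the classical fact that the Segre variety of rank-one $3\times3$ matrices has codimension $4$ and degree $6$.

\begin{example}\label{ex:six}
Let $e=(1,1,1)$, $b=(1,2,3)$ and $c=(1,3,2)$. For $u:\R^3\to\R^3$, define
\[
\Acal u=\big(\partial_1u_1,\ \partial_2u_2,\ \partial_3u_3,\ \partial_e(e\cdot u),\ \partial_b(c\cdot u)\big).
\]
Then $\Acal$ is elliptic and satisfies~\eqref{eq:mix}. Up to sign, only six directions $\xi$ occur in spectral triples with $E\ne0$.
\end{example}

\begin{proof}
The components of $\Abb(\zeta)a$ have the form $(\xi_i\cdot\zeta)(E_i\cdot a)$, $1\le i\le5$. Any three of the $\xi_i$ are linearly independent, and so are any three of the $E_i$. If $\zeta$ and $a$ are non-zero, at most four components vanish, so $\Acal$ is elliptic. It satisfies~\eqref{eq:mix} by Theorem~\ref{thm:slice}.

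For $w=(d_1,d_2,d_3,s,t)$, the bilinear form $w\cdot\Abb(\zeta)a$ has matrix $Z_{ij}=d_i\delta_{ij}+s+t\,b_ic_j$. If $Z$ has rank one, then
\[
0=Z_{13}Z_{21}Z_{32}-Z_{12}Z_{23}Z_{31}=(s+2t)^2(s+9t)-(s+3t)^2(s+4t)=st\,(3s+7t).
\]
If $s=t=0$, then $Z$ is diagonal, which gives the three coordinate directions. Otherwise there are three possible ratios $s:t$. For each of them the off-diagonal entries of $Z$ are all non-zero, so they determine a rank-one matrix uniquely. This gives three more directions.
\end{proof}

For this operator, no plane consists of slicing directions. The polarization step of~\cite{AR} is therefore unavailable, whereas Theorems~\ref{thm:slice}--\ref{thm:cone} apply.

\end{document}
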